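# Additional symmetries and the string equation: a converse theorem

Claude

*Autonomous unpublished manuscript*

**1. Introduction.** Dickey [1] showed that the string equation of the multi-component KdV hierarchy (mcKdV) is invariant under the flows because it expresses stationarity under an additional symmetry in the sense of Orlov and Shulman [2]. This paper asks the opposite question. If an ordinary differential equation for the dressing operator is invariant, must it be a string equation?

The later work known to us goes from a symmetry to an equation. Van de Leur [3] developed the $W$-symmetries and string equations of multi-component KP. Moore [4] related string equations to the isomonodromy theory of [5]. Schwarz [6] studied the solutions of $[P,Q]=1$ for matrix operators, and Adler and Kolesnikov [7] studied the stationary equations of the higher additional symmetries of KdV.

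A converse needs some restriction on the equation, because finite-parameter families of solutions always correspond to invariant equations [8]. Even for polynomial equations the answer is not evident. Bagderina [9] found a series of them for the Sawada–Kotera equation besides those given by symmetries and conservation laws.

In Part 1 we treat the reduction $L=A\partial+u_0$ with $n\times n$ matrices. We find all invariant polynomial equations, of every order $N$, which are covariant under diagonal conjugation and whose leading term has maximal scaling weight. They may contain the nonlocal entries of the dressing operator, their coefficients are arbitrary functions of the times, and only invariance under the first flows is required. For $n\ge3$ and $(n,N)\ne(3,1)$ there are exactly four classes:

- two classes of Wronskian truncations;
- the stationarity conditions of the symmetries linear in the Orlov–Shulman operator $M$, which include Dickey's string equation;
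- the stationarity conditions of the symmetries proportional to $e^{\eta M}$.

We claim no novelty for these constructions individually. The first is classical, the second belongs to finite-gap theory and to [5], and the third is related to the deformations of difference equations in [10]. The new statement is that the list is complete. Examples show that the assumptions cannot be dropped.

Part 2 is elementary. For every $n$, it proves Dickey's conjecture that the string symmetry does not act compatibly on the KdV operators attached to a solution of modified KdV (mKdV). It also shows that the mKdV string equation proposed in [1] has no solutions.

## Part 1. Multi-component KdV (mcKdV).

**2. Definition.** Let $n\ge3$. Denote the matrix units by $E_{ab}$, and put $E_k=E_{kk}$. We keep only the first times $t_k=t_{1k}$ of [1], and write $\partial_k=\partial/\partial t_k$ and $T=\sum t_kE_k$. The Baker function is $w=\hat we^{zT}$, where $\hat w=1+\sum_{s\ge1}w_sz^{-s}$. It satisfies $\partial_kw=U_kw$ with $U_k=zE_k+[w_1,E_k]$, that is,
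$$\partial_kw_s=[E_k,w_{s+1}]+[w_1,E_k]w_s. \tag{2.1}$$
Since $\det\hat w$ is conserved, we normalize $\det\hat w=1$.

In Part 1, indices $i,j,k,l$ occurring in one formula are distinct. Let $w_s^{ab}$ be the entries of $w_s$, and $u_{ab}=w_1^{ab}$. From (2.1),
$$\partial_kw_s^{ij}=u_{ik}w_s^{kj},\qquad \partial_ku_{ik}=u_{ik}u_{kk}-w_2^{ik},\qquad \partial_ku_{ab}=u_{ak}u_{kb}\quad(a,b\ne k).$$
The derivation $D=\sum_k\partial_k$ annihilates all $w_s$.

Let $\mathcal O$ be the field of meromorphic functions of $t$ on a polydisc, which may be replaced by a smaller one when necessary. Let $\mathcal A$ be the algebra of polynomials in the $w_s^{ab}$ over $\mathcal O$, modulo the relation $\det\hat w=1$. This relation only expresses ${\rm tr}\,w_s$ through $w_1,\dots,w_{s-1}$. In particular, $\sum u_{aa}=0$.

Give $w_s^{ab}$ the *weight* $s$ and the *charge* $e_a-e_b\in\mathbf Z^n$. Elements of $\mathcal O$ have weight and charge zero. The weight of an inhomogeneous element is the largest weight of its terms.

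An off-diagonal matrix $S$ over $\mathcal A$ is *covariant* if $S_{ij}$ has charge $e_i-e_j$. This is covariance under the zero flows $\partial_{0k}\hat w=[E_k,\hat w]$ of [1]. If $S$ has weight $\le s$, let $\sigma_s(S)_{ij}\in\mathcal O$ be the coefficient of $w_s^{ij}$ in $S_{ij}$.

**Definition.** *A closure of order $N\ge1$ is a covariant matrix $F$ of weight $N+1$, with entries*
$$F_{ij}=w_{N+1}^{ij}-f_{ij}(t,w_1,\dots,w_N),$$
*such that the equations (2.1) with $s\le N$ are compatible after the substitution $w_{N+1}^{ij}=f_{ij}$.*

Thus $F=0$ is an invariant equation. It cuts the infinite chain (2.1) down to a compatible system for $N(n^2-1)$ unknowns.

**Proposition 1.** *A matrix $F$ of this form is a closure if and only if $DF=0$ and, for some $\theta_{ikj},\kappa_{ikj}\in\mathcal O$,*
$$\partial_kF_{ij}=\theta_{ikj}\,u_{ik}F_{kj}+\kappa_{ikj}\,F_{ik}u_{kj}. \tag{2.2}$$

*Proof.* The substitution replaces $\partial_aw_N$ by $\partial_aw_N-[E_a,F]$. The mixed derivatives of $w_s$ with $s<N$ still agree. Those of $w_N$ differ by $[E_a,\partial_bF]-[E_b,\partial_aF]$, taken at $F=0$. So compatibility means that $\partial_kF_{ij}$ and $DF_{ij}$ vanish at $F=0$. Since $DF$ does not contain $w_{N+1}$, it must vanish identically.

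The polynomial $\partial_kF_{ij}$ is of degree at most one in the off-diagonal entries of the $k$th row and column of $w_{N+1}$. Their coefficients have weight $\le1$, and no other entries of $w_{N+1}$ occur. It therefore vanishes at $F=0$ exactly when it is the combination of the $F_{ka}$ and $F_{ak}$ with these coefficients. By charge, only the two terms of (2.2) can occur. $\Box$

**3. String equations.** Let $\rho=Cz^m+\cdots$ be a diagonal matrix polynomial and $\epsilon=\epsilon_0z^m+\cdots$ a scalar polynomial. Both have constant coefficients and degree at most $m$, and $C={\rm diag}(C_1,\dots,C_n)$. Consider the following four Laurent series $K$ in $z^{-1}$. In case (D), $\eta$ is a nonzero constant. In the other cases we put $\eta=0$.

| | $K$ | $\partial_kK$ | $d_{ij}$ |
|---|---|---|---|
| (A) | $\hat w\rho$ | $U_kK-zKE_k$ | $C_j$ |
| (B) | $\rho\hat w^{-1}$ | $zE_kK-KU_k$ | $-C_i$ |
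| (C) | $(\epsilon\,\partial_zw+w\rho)w^{-1}$ | $[U_k,K]+\epsilon E_k$ | $C_j-C_i+\epsilon_0(t_j-t_i)$ |
| (D) | $w(z+\eta)\rho(z)w(z)^{-1}$ | $[U_k,K]+\eta E_kK$ | $C_je^{\eta t_j}-C_ie^{\eta t_i}$ |

Let $S$ be the off-diagonal part of the coefficient of $z^{-1}$ in $K$. We call it a *residue* of the corresponding type. It is covariant, has weight $\le m+1$, and $\sigma_{m+1}(S)=d$. The formulas for $\partial_kK$ give $DS=\eta S$. They also show that $S$ satisfies (2.2), where $(\theta,\kappa)$ is $(1,0)$ in case (A), $(0,1)$ in case (B), and $(1,1)$ in cases (C) and (D).

Moreover, $\partial_kd_{ij}=0$ and $Dd=\eta d$. Hence, if $m=N$ and all $d_{ij}\ne0$, Proposition 1 shows that
$$F_{ij}=S_{ij}/d_{ij} \tag{3.1}$$
is a closure.

**Theorem.** *Let $n\ge3$, $N\ge1$ and $(n,N)\ne(3,1)$. Every closure of order $N$ has the form (3.1), where $S$ is a residue of type (A), (B), (C) or (D).*

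The proof occupies Sects. 4–6. First we explain what these equations say about a solution.

**Proposition 2.** *Suppose a solution of (2.1) satisfies $S=0$. Then $K$ becomes a polynomial in $z$ after a constant diagonal series in $z^{-1}$ is added to $\rho$.*

*Proof.* For $s\ge1$, the coefficient $K_s$ of $z^{-s}$ satisfies
$$\partial_kK_s=[E_k,K_{s+1}]+\eta E_kK_s+bK_s-K_sb',$$
where each of $b,b'$ is $0$ or the off-diagonal matrix $[w_1,E_k]$. If $K_s$ is diagonal, the diagonal part of this equation gives $K_s=C'e^{\eta T}$ with $C'$ constant. Subtracting $C'z^{-s}$ from $\rho$ makes $K_s=0$ and leaves the earlier coefficients unchanged. Then $K_{s+1}$ is diagonal. The induction starts because $K_1$ is diagonal. $\Box$

The operators of [1] satisfy $Lw=zw$, $Mw=\partial_zw$ and $R_kw=wE_k$. In cases (C) and (D), respectively, put
$$B=M\epsilon(L)+\sum_k\rho_k(L)R_k,\qquad B=e^{\eta M}\sum_k\rho_k(L)R_k.$$
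Here $e^{\eta M}$ is obtained by dressing $e^{\eta T}$. Then $Bw=Kw$, so Proposition 2 says that $B$ is a differential operator. In other words, the solution is stationary under the additional symmetry $\partial^*\hat w=-B_-\hat w$.

Dickey's equation $[L,M_+]=1$ belongs to (C), with $\epsilon=1$ and with the higher times as coefficients of $\rho$. The simplest equation of type (D), with $\rho=z$, reads
$$\sum_{a=1}^ne^{\eta t_a}\partial_au_{ij}+\eta e^{\eta t_j}u_{ij}=0.$$

**Remark.** Put the origin of $t$ at a regular point. Let $V$ be the element of the formal Grassmannian spanned by the rows of $z^m\hat w(0,z)$, $m\ge0$, and let $H_+=\mathbf C[z]^n$. The four cases give, respectively, $V\rho\subset H_+$, $H_+\rho\subset V$, invariance of $V$ under $v\mapsto\epsilon v'+v\rho$, and invariance of $V$ under $v\mapsto v(z+\eta)\rho$.

**4. Lowering the weight.** Fix arbitrary $\theta_{ikj},\kappa_{ikj}\in\mathcal O$, and call a covariant matrix *flat* if it satisfies (2.2). Let $\partial_k^\circ$ be the $\mathcal O$-linear derivation given by (2.1). It raises the weight by one. The part of highest weight of a flat matrix satisfies (2.2) with $\partial_k^\circ$ in place of $\partial_k$.

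We use translations on the loop group, as Feigin and Frenkel did for mKdV [11]. For $\xi\in z^{-1}sl_n[z^{-1}]$, define an $\mathcal O$-linear derivation by $X_\xi\hat w=\hat w\xi$. Then
$$[X_\xi,X_\zeta]=X_{[\xi,\zeta]},\qquad [X_\xi,\partial_k]=[X_\xi,\partial_k^\circ]=X_{z[E_k,\xi]}. \tag{4.1}$$
The second formula holds whenever the coefficient of $z^{-1}$ in $\xi$ commutes with $E_k$. In that case $X_\xi U_k=0$, and the formula follows from $\partial_k\hat w=U_k\hat w-z\hat wE_k$. For $\xi=E_{ab}z^{-m}$ with $a\ne b$ we write $X_{ab}^m$. This derivation lowers the weight by $m$ and the charge by $e_a-e_b$.

**Lemma 1.** *Fix $k$. If $X^m_{ak}I=X^m_{ka}I=0$ for all $a\ne k$ and $m\ge1$, then $I$ is a polynomial in the $u_{ab}$ with $a,b\ne k$. If $\partial_k^\circ I=0$, then $I\in\mathcal O$.*

*Proof.* The commutators of these derivations span all $X_\xi$ with $\xi\in z^{-2}sl_n[z^{-1}]$. If $w_s$ is the last coefficient occurring in $I$, then $X_{\zeta z^{-s}}I$ is the derivative of $I$ with respect to $w_s$ in the direction $\zeta\in sl_n$. So $I$ depends only on $w_1$, and the conditions with $m=1$ give the first claim.

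If $\partial_k^\circ I=0$, the hypothesis of the first claim follows from (4.1) by descending induction on $m$. Then $\sum_{a,b\ne k}(\partial I/\partial u_{ab})u_{ak}u_{kb}=0$, and all these partial derivatives vanish. $\Box$

**Lemma 2.** *A flat matrix of weight $\le s$ with $\sigma_s=0$ has no terms of weight $s$.*

*Proof.* Let $S$ be its part of weight $s$. We prove $X_{ab}^mS=0$ for all $m\ge1$ by descending induction. This is clear for $m>s$. Suppose $X_{ab}^{m+1}S=0$.

If $\{i,j\}\ne\{a,b\}$, choose $k\in\{a,b\}\setminus\{i,j\}$ and apply $X_{ab}^{m+1}$ to (2.2). By (4.1), $X_{ab}^mS_{ij}=0$.

If $\{i,j\}=\{a,b\}$, apply $X_{ab}^m$ to (2.2). It commutes with $\partial_k^\circ$ and annihilates $u_{ik},u_{kj},S_{ik},S_{kj}$. By Lemma 1, $X_{ab}^mS_{ij}\in\mathcal O$. By weight and charge this element vanishes unless $m=s$ and $(a,b)=(i,j)$. In that case it equals $\sigma_s(S)_{ij}=0$.

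By Lemma 1, $S_{ij}$ now depends only on the diagonal entries $u_{aa}$. Its charge is nonzero, so it vanishes. $\Box$

The next step imitates the familiar use of the Galilean symmetry to lower the order of KdV polynomials. Define an $\mathcal O$-linear derivation by $\Lambda\hat w=-\partial_z\hat w$, that is, $\Lambda w_s=(s-1)w_{s-1}$.

**Lemma 3.** *If $S$ is flat, so is $\Lambda S$. If $S$ is flat of weight $\le s$, then $d=\sigma_s(S)$ satisfies*
$$\partial_kd_{ij}=0,\qquad d_{ij}=\theta_{ikj}d_{kj}+\kappa_{ikj}d_{ik}. \tag{4.2}$$

*Proof.* From (2.1), $[\Lambda,\partial_k]=\partial_{0k}$. Since $\partial_{0k}S_{ij}=0$ and $\Lambda w_1=0$, the first claim follows. The flat matrix $\Lambda^{s-1}S$ has entries $(s-1)!\,d_{ij}u_{ij}$. Substitute them in (2.2). $\Box$

From now on $\theta$ and $\kappa$ belong to a closure $F$ of order $N$. Applied to $F$, (4.2) gives $\theta_{ikj}+\kappa_{ikj}=1$.

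**Lemma 4.** *The function $p_j=1-\theta_{ikj}\theta_{kij}$ is independent of the indices $i,k$, and $q_i=1-\kappa_{ikj}\kappa_{ijk}$ is independent of $j,k$. Let $\xi$ be a constant traceless diagonal matrix, and let $S$ be flat of weight $\le s$, where $s\ge2$. Then $X_{\xi/z}S$ is flat, and*
$$\sigma_{s-1}(X_{\xi/z}S)_{ij}=(q_i\xi_j-p_j\xi_i)\,\sigma_s(S)_{ij}. \tag{4.3}$$
*Furthermore,*
$$D\kappa_{ijk}=0,\qquad\partial_l\kappa_{ijk}=0,\qquad\kappa_{ijk}=\kappa_{ijl}\kappa_{ilk}. \tag{4.4}$$

*Proof.* The derivation $X_{\xi/z}$ commutes with all $\partial_k$ and annihilates the off-diagonal entries of $w_1$. So it preserves flatness.

Fix $i,j$, and put $d=\sigma_s(S)_{ij}$ and $Y=X_{ij}^{s-1}S$. By charge, $X_{ij}^sS=dE_{ij}$. Applying $X_{ij}^s$ to the equations for $\partial_iS_{kj}$ and $\partial_jS_{ik}$, we get
$$Y_{kj}=d\,\theta_{kij}u_{ki},\qquad Y_{ik}=-d\,\kappa_{ijk}u_{jk}.$$
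Applying $X_{ij}^{s-1}$ to the equation for $\partial_kS_{ij}$ then gives
$$\partial_kY_{ij}=d\,(\theta_{ikj}\theta_{kij}\,u_{ik}u_{ki}-\kappa_{ikj}\kappa_{ijk}\,u_{jk}u_{kj}).$$
Since $Y$ has weight $\le1$, Lemma 1 yields
$$Y_{ij}\equiv d\,(\theta_{ikj}\theta_{kij}\,u_{ii}-\kappa_{ikj}\kappa_{ijk}\,u_{jj})\pmod{\mathcal O}.$$
For $S=F$ we have $d=1$, so both products are independent of $k$. The first is symmetric in $i,k$ and the second in $j,k$. This proves the claim about $p_j$ and $q_i$. Formula (4.3) follows from
$$X_{ij}^{s-1}X_{\xi/z}S_{ij}=X_{\xi/z}Y_{ij}+(\xi_j-\xi_i)d.$$

Now take $S=F$. Then $DY=0$, whence $D\kappa_{ijk}=0$. Apply $X_{ij}^N$ to the equation for $\partial_lF_{ik}$. By charge $Y_{lk}=0$, so
$$\partial_l(\kappa_{ijk}u_{jk})=\kappa_{ijl}\kappa_{ilk}\,u_{jl}u_{lk}.$$
This gives the rest of (4.4). $\Box$

**5. The coefficients $\theta$ and $\kappa$.**

**Lemma 5.** *If $(n,N)\ne(3,1)$, then all $\kappa$ vanish, or all $\theta$ vanish, or all $p$ and $q$ vanish.*

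*Proof.* Write $\theta=\theta_{ikj}$ and $\kappa=\kappa_{ikj}$. By Lemmas 3 and 4, applied to $X_{\xi/z}F$, the linear forms $\delta_{ij}=q_i\xi_j-p_j\xi_i$ satisfy (4.2). That is, for all traceless $\xi$,
$$(p_j-\kappa p_k)\,\xi_i+(\theta q_k-q_i)\,\xi_j+(\kappa q_i-\theta p_j)\,\xi_k=0. \tag{5.1}$$
For $n\ge4$ the three coefficients vanish.

For $n=3$, (5.1) says only that they are equal. But then $N\ge2$, and the flat matrix $X_{\xi/z}^2F$ shows that the squares $\delta_{ij}^2$ also satisfy (4.2). Hence
$$(\delta_{ij}-\delta_{kj})(\delta_{ij}-\delta_{ik})=-\theta\kappa(\delta_{kj}-\delta_{ik})^2=\delta_{ij}^2-\theta\delta_{kj}^2-\kappa\delta_{ik}^2=0.$$
If $\delta_{ij}=\delta_{kj}$ for all traceless $\xi$, then $p_j=0$ and $q_i=q_k$, so the last two coefficients of (5.1) are opposite. If $\delta_{ij}=\delta_{ik}$, then $q_i=0$ and $p_j=p_k$, so the first and third are opposite. In both cases all three vanish.

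Thus
$$p_j=\kappa_{ikj}p_k,\qquad q_i=\theta_{ikj}q_k,\qquad\kappa_{ikj}q_i=\theta_{ikj}p_j.$$
If one $p_j$ is nonzero, all are, and $\kappa_{ikj}=p_j/p_k$. Then all $q_i$ vanish by their definition, and hence so do all $\theta$. In the same way, a nonzero $q_i$ forces all $\kappa$ to vanish. $\Box$

**Lemma 6.** *If all $p$ and $q$ vanish, there are nonzero $\phi_{ij}\in\mathcal O$ and a constant $\eta$ such that*
$$\kappa_{ikj}=\phi_{ik}/\phi_{ij},\qquad\theta_{ikj}=\phi_{kj}/\phi_{ij},\qquad\partial_k\phi_{ij}=0,\qquad D\phi_{ij}=\eta\phi_{ij}.$$

*Proof.* We have $\kappa_{ikj}\kappa_{ijk}=1$ and $(1-\kappa_{ikj})(1-\kappa_{kij})=1$. So no $\kappa$ equals $0$ or $1$, and its value for one ordering of a triple determines its values for the others.

Put $c_1=0$, $c_2=1$ and $c_k=\kappa_{1k2}$ for $k\ge3$. By (4.4), $\kappa_{1kj}=c_k/c_j$. Hence the $c_k$ are distinct, and the formula
$$\kappa_{ikj}=\frac{c_k-c_i}{c_j-c_i}$$
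holds for all triples containing $1$. By (4.4) with $l=1$ it holds for all triples.

Put $\gamma_k=-\partial_k\log(c_j-c_i)$. By (4.4) this is independent of the pair $i,j$. We claim that the form $\sum\gamma_kdt_k$ is closed. For $n\ge4$ this is immediate, since $\gamma_k$ and $\gamma_l$ can be computed with the same pair.

Let $n=3$. The flat matrix $G=\Lambda^{N-1}F/N!$ has entries
$$G_{ij}=w_2^{ij}-\kappa_{ikj}u_{ik}u_{kj}-(\ell_{ij}+b_{ij})u_{ij},$$
where $\ell_{ij}$ is a linear form in the $u_{aa}$, $b_{ij}\in\mathcal O$ and $Db_{ij}=0$. The coefficient $\kappa_{ikj}$ is identified from the term $w_2^{ik}u_{kj}$ of (2.2). The terms $u_{ij}$ and $u_{ik}u_{kj}$ of (2.2) give
$$\partial_kb_{ij}=0,\qquad\partial_k\kappa_{ikj}=\kappa_{ikj}b_{ik}+\theta_{ikj}b_{kj}-b_{ij}.$$
Since $\kappa_{jki}=\theta_{ikj}$, the skew part $\beta_{ij}=(b_{ij}-b_{ji})/2$ satisfies the same equations.

Put $r=c_3$ and $(\beta_1,\beta_2,\beta_3)=(\beta_{23},\beta_{31},\beta_{12})$. Then $\partial_k\beta_k=D\beta_k=0$, and
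$$\begin{aligned}
\partial_1r&=-(r-1)^2\beta_1-r(r-1)\beta_2+(r-1)\beta_3,\\
\partial_2r&=-r(r-1)\beta_1-r^2\beta_2-r\beta_3,\\
\partial_3r&=(r-1)\beta_1-r\beta_2-\beta_3.
\end{aligned}$$
Adding these and using $Dr=0$, we find $(r-1)^2\beta_1+r^2\beta_2+\beta_3=0$. With this relation the system becomes
$$\partial_1y_1=\beta_2+\beta_3,\qquad\partial_2y_2=\beta_3+\beta_1,\qquad\partial_3y_3=\beta_1+\beta_2,$$
where $y_1,y_2,y_3$ are the logarithms of $\kappa_{132}=r$, $\kappa_{213}=1/(1-r)$ and $\kappa_{321}=(r-1)/r$. Their sum is constant, so
$$\partial_3\gamma_2-\partial_2\gamma_3=-\partial_2\partial_3y_1=\partial_3(\beta_3+\beta_1)+\partial_2(\beta_1+\beta_2)=0.$$
The other two conditions follow by cyclic symmetry.

Thus, for every $n\ge3$, we have $\gamma_k=\partial_k\gamma$ locally. The functions $\phi_{ij}=e^\gamma(c_j-c_i)$ have the first three properties. Finally, $D\log\phi_{ij}=D\gamma$ for every pair $i,j$. So $D\gamma$ is annihilated by every $\partial_k$, and is a constant $\eta$. $\Box$

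**6. Proof of the theorem.** Suppose first that $\kappa=0$, so $\theta=1$. Let $S$ be flat of weight $s$ with $DS=0$, and put $d=\sigma_s(S)$. By (4.2), $d_{ij}$ is independent of $i$ and is annihilated by every $\partial_k$ with $k\ne j$. It is also annihilated by $D$, so it is a constant $C_j$. By Lemma 2, subtracting the residue of type (A) with $\rho=Cz^{s-1}$ lowers the weight of $S$. By induction $S$ is a residue of type (A). In particular, so is $F$.

If $\theta=0$, the same argument with rows in place of columns gives type (B).

In the remaining case of Lemma 5, put $S_{ij}=\phi_{ij}F_{ij}$. By Lemma 6,
$$\partial_kS_{ij}=u_{ik}S_{kj}+S_{ik}u_{kj},\qquad DS=\eta S. \tag{6.1}$$
Take any covariant solution of (6.1), of weight $s$, and let $d$ be its coefficient $\sigma_s$. Lemma 3, with $\theta=\kappa=1$, gives $\partial_kd_{ij}=0$ and $d_{ij}=d_{ik}+d_{kj}$. Hence $d_{ji}=-d_{ij}$. Also, $g_j=\partial_jd_{ij}$ is independent of $i$, and therefore depends only on $t_j$. The equation $Dd=\eta d$ becomes
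$$g_j-g_i=\eta d_{ij}.$$

If $\eta=0$, all $g_j$ equal one constant $\epsilon_0$, and $d_{ij}=C_j-C_i+\epsilon_0(t_j-t_i)$. If $\eta\ne0$, then $g_j'=\eta g_j$, and $d_{ij}=C_je^{\eta t_j}-C_ie^{\eta t_i}$. These are the entries of the table for (C) and (D), with $m=s-1$.

By Lemma 2, subtracting the corresponding residue lowers the weight. By induction, every covariant solution of (6.1) is a residue. For our $S$ we have $\sigma_{N+1}(S)=\phi$, so $F$ has the form (3.1). The theorem is proved. $\Box$

**Remark 1.** The case $(n,N)=(3,1)$ is a true exception. For constant $\kappa$, with $\theta=1-\kappa$ and $p,q$ as in Lemma 4, put
$$f_{ij}=\kappa_{ikj}u_{ik}u_{kj}+\bigl(p_ju_{ii}+(1-q_i)u_{jj}\bigr)u_{ij}.$$
Substitution shows that, at $F=0$, the expression $\partial_kf_{ij}-u_{ik}f_{kj}$ equals $u_{ik}u_{kj}$ times the left side of (5.1) at $\xi_a=u_{aa}$.

Take nonzero $\mu_1,\mu_2,\mu_3$ with zero sum, and $\kappa_{ikj}=-(\mu_j+1)/\mu_k$. All three coefficients of (5.1) then equal $(\mu_i-1)(\mu_j+1)/(\mu_1\mu_2\mu_3)$. Since $\sum u_{aa}=0$, this gives a two-parameter family of closures. Its generic member lies outside the four classes, for which these coefficients vanish. We have not classified the closures in this case.

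**Remark 2.** The other assumptions are also needed.

- Without the bound on the weight, one can take $N=1$ and $f_{ij}=({\rm tr}\,w_1^2)u_{ij}$, since ${\rm tr}\,w_1^2$ is then a first integral.
- Without covariance, any fixed solution $\tilde w=1+\tilde w_1z^{-1}+\cdots$ of (2.1) gives a compatible equation. It is the off-diagonal part of the coefficient of $z^{-1}$ in $z^N\hat w\tilde w^{-1}$.
- For $n=2$, the first flows impose no condition except $DF=0$.

## Part 2. Modified KdV (mKdV).

**7. The string symmetry.** Now let $n\ge2$ and $\partial=d/dx$. Let $v_1,\dots,v_n$ be holomorphic functions with zero sum, indexed modulo $n$. The operators $L_i=(\partial+v_i)\cdots(\partial+v_{i+n-1})$ have no term in $\partial^{n-1}$ and satisfy
$$L_i(\partial+v_i)=(\partial+v_i)L_{i+1}. \tag{7.1}$$

By [1, Sect. 13], the string symmetry varies $L_i$ by $n+\sum_{m>n}mt_m\partial_{m-n}L_i$, where $t_m$ are the KdV times. The sum is induced by the mKdV flows. So the symmetry acts compatibly on all the $L_i$ exactly when some variations $\dot v_i$, with zero sum, give $\dot L_i=1$ for every $i$. Dickey conjectured that it does not.

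It is known that the standard construction of Virasoro flows for modified hierarchies gives only those of nonnegative index [12]. The following statement concerns a single solution and allows arbitrary variations, local or not.

**Proposition 3.** *If such variations exist, then one of the $L_i$ has constant coefficients.*

*Proof.* Varying (7.1) gives the operator identity $L_i\circ\dot v_i=\dot v_iL_{i+1}$. Its coefficient of $\partial^{n-1}$ shows that $\dot v_i$ is constant. Some $\dot v_i$ is nonzero, and for this $i$ we get $L_i=L_{i+1}$. Then (7.1) says $[L_i,\partial+v_i]=0$. The coefficient of $\partial^{n-1}$ here gives $v_i'=0$, so $[L_i,\partial]=0$. $\Box$

The exception does occur. For $n=2$ and constant $v_1=-v_2\ne0$, take $\dot v_1=-1/(2v_1)$.

**8. The mKdV string equation.** Let $Q$ be the matrix operator with entries $Q_{i,i+1}=\partial+v_i$ and zeros elsewhere. Equation (13.2) of [1] is $[YQ^{n-1},Q]=-1$, where $Y=(MQ^{1-n})_+$.

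**Proposition 4.** *No matrix differential operator $Y$ satisfies this equation.*

*Proof.* The left side equals $[Y,Q]Q^{n-1}$. The leading coefficient of $Q$ is invertible, so this product is zero or has order at least $n-1\ge1$. $\Box$

Formal series in the higher times give no solutions either, as one sees by setting those times to zero. The symmetry $MQ^{1-n}$ has $\epsilon=z^{1-n}$, whereas in case (C) the function $\epsilon$ is a polynomial. The choice $\epsilon=z$ leads to the scaling string equation $v_i+\sum_mmt_m\partial_mv_i=0$ used in [12].
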